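\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{para}[lem]{}
\theoremstyle{remark}
\newtheorem{exs}[lem]{Examples and Remarks}
\newtheorem{claim}{Claim}[lem]
\numberwithin{equation}{lem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
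\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\ol}{\overline}
\newcommand{\gen}{{\rm gen}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Frac}{Frac}

\title{Which higher local symbols determine the modulus?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"ulling and Saito characterized the modulus of a section of a reciprocity sheaf, on a normal crossing pair with a good compactification, by the vanishing of infinitely many higher local symbols. We show that over any perfect field one explicit symbol for each divisor is enough. It is given by the same formula for all reciprocity sheaves, over a field of the least possible transcendence degree. In characteristic zero we determine, for modulus pairs with arbitrary singularities, which finite sets of these symbols force a given modulus for all reciprocity sheaves: they are exactly the sets which do so for differential forms of top degree. This last statement fails in every positive characteristic.
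\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we ask how many of the higher local symbols of R\"ulling and Saito \cite{RS-II} are needed to recognize the modulus of a section of a reciprocity sheaf. Along a given divisor the answer is one, in any characteristic. On a singular variety one has to use divisors on blow-ups as well, and in characteristic zero we determine exactly which finite sets of them suffice.

\begin{para}\label{intro:1}
Let $k$ be a perfect field and $F$ a reciprocity sheaf over $k$ in the sense of Kahn, Saito, and Yamazaki \cite{KSY}. Let $(X,D)$ be a modulus pair, i.e., $X$ is a $k$-variety, of dimension $d$ say, and $D$ is an effective Cartier divisor with smooth complement $U$. The sections of $F$ over $U$ whose ramification is bounded by $D$ form a subgroup $\tF(X,D)\subset F(U)$. For a function field $K/k$ and a maximal chain of specializations $\ux=(x_0,\ldots,x_d)$ on $X_K$, there is a higher local symbol $(a,\beta)_{X_K/K,\ux}\in F(K)$, where $a\in F(U)$ and $\beta$ lies in the Milnor $K$-group $K^M_d(k(x_d))$.

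The main theorem of \cite{RS-II} (Theorem 1.3 there) assumes that $X$ is smooth and has a smooth projective compactification in which the complement of $U$ has simple normal crossings; for a reduced simple normal crossing divisor $D$ no compactification is required. It says that $a\in\tF(X,D)$ if and only if
\begin{equation}\label{eq:RS}
(a,\beta)_{X_K/K,\ux}=0
\end{equation}
for all $K$, all $\ux$ with $x_{d-1}\in D_K$, and all $\beta\in K^M_d(\sO_{X_K},I_{D_K})_{x_{d-1}}$. The position of $x_0$ can be restricted, but infinitely many fields, chains, and elements $\beta$ remain.
\end{para}

\begin{para}
Let $v$ be a divisorial valuation of $k(X)$ with residue field $\kappa$, and let $n\ge1$. In Definition \ref{defn:sigma} we write down one chain and one element $\beta_{v,n}$ over the field $K=\kappa(T)$. Neither depends on $F$ or on $a$. We denote the resulting symbol by
\[\sigma_{v,n}(a)\in F(\kappa(T)),\]
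and we denote by $c_v(a)$ the motivic conductor of $a$ at $v$, see \ref{para:cond}.
\end{para}

\begin{thm}[see Theorem \ref{thm:one}, Corollary \ref{cor:one}]\label{intro:A}
Let $a\in F(U)$.
\begin{enumerate}[label=(\arabic*)]
\item We have $c_v(a)\le n$ if and only if $\sigma_{v,n}(a)=0$.
\item Let $X$ be smooth, and let $v_1,\ldots,v_r$ be the valuations of the components of $D$. Then $a\in\tF(X,D)$ if and only if the $r$ symbols $\sigma_{v_i,v_i(D)}(a)$ vanish.
\item Let $X$ be proper, with arbitrary singularities along $D$. Then $a\in\tF(X,D)$ if and only if $\sigma_{v,v(D)}(a)=0$ for all divisorial valuations $v$ with center in $|D|$.
\end{enumerate}
\end{thm}

In (2) there is no assumption on $D$ or on a compactification. The $r$ equations are among those in \eqref{eq:RS}, so (2) contains \cite[Theorem 1.3]{RS-II}. Neither their number nor the transcendence degree $d$ of $\kappa(T)$ can be lowered, see \ref{exs}\ref{ex:sharp}.

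\begin{para}
For singular $X$ the components of $D$ are in general not enough, see \cite[Theorem 7.1]{RS-I}. Let $\bn=(n_v)$ be a family of integers $n_v\ge0$, indexed by a finite set of divisorial valuations with center in $|D|$. It defines a Zariski sheaf on $X$ by
\begin{equation}\label{eq:Fn}
F_\bn(V)=\{a\in F(V\cap U)\mid c_v(a)\le n_v \text{ for all indices $v$ with center in } V\}.
\end{equation}
For $n_v\ge 1$ the condition at $v$ is the equation $\sigma_{v,n_v}(a)=0$, and for $n_v=0$ it says that $a$ is regular at $v$. Let $\omega_\bn$ be the sheaf of $d$-forms defined in the same way, with the pole order along $v$ in place of $c_v$. The main result for singular pairs is the following.
\end{para}

\begin{thm}[see Theorem \ref{thm:top}]\label{intro:B}
Assume ${\rm char}(k)=0$, and let $\pi\colon Y\to X$ be a resolution of singularities. The following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
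\item $F_\bn(V)\subset\tF(V,D_{|V})$ for every reciprocity sheaf $F$ and every open $V\subset X$.
\item $\omega_\bn\subset(\pi_*\omega_Y)(D)$.
\end{enumerate}
\end{thm}

In particular we obtain the best possible form of the criterion \eqref{eq:RS} on a normal variety. For a nonzero function $g$, the equations \eqref{eq:RS} imply the modulus $D+\Div(g)$, for all local sections of all $F$, if and only if $g$ annihilates $\omega_X/\pi_*\omega_Y$. If this quotient has finite length $\ell$, then $r+\ell$ symbols characterize $\tF(X,D)$ exactly. See Corollary \ref{cor:normal}.

Theorem \ref{intro:B} is false in every characteristic $p>0$, already for the singularity $xy=z^p$, see \ref{exs}\ref{ex:p}. We have no classification to replace it. For a singular pair in characteristic $p$ our results give a characterization by finitely many symbols only if a resolution is available.

\begin{para}
We indicate the earlier work on which the proofs draw. The chain in Definition \ref{defn:sigma} and Lemma \ref{lem:chain} come from the diagonal argument for reduced divisors in \cite[\S7]{RS-II}. Symbols depending on an auxiliary variable are used to compute conductors in \cite{RS}. Formula \eqref{eq:linear} is a version for symbols of the additivity of the characteristic form of \cite{RS-III}. In that paper the modulus is also characterized by a regularity condition on a dilatation of $X\times X$, assuming a compactification as in \ref{intro:1}. Section \ref{sec:def} deforms a curve to a general one, as is done for \'etale sheaves in \cite{Hu}, and the Jacobian ideal enters there much as in the theorem of Lipman and Sathaye \cite{LS}.

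That forms of top degree govern the extension of forms of lower degree to a resolution is a theorem of Kebekus and Schnell \cite{KeSc}, preceded by work of van Straten and Steenbrink \cite{SvS} on isolated singularities. Theorem \ref{intro:B} is a statement of this kind for all reciprocity sheaves and arbitrary bounds on the ramification. Its easy implication (i)$\Rightarrow$(ii) is the argument of \cite[Theorem 7.1]{RS-I}. The use of Bogomolov--Sommese vanishing on an exceptional divisor follows Graf \cite{Gr}, and the passage from symbols to top coherent cohomology follows \cite[\S6]{RS-II}.
\end{para}

\begin{nota}
Throughout, $k$ is a perfect field. A \emph{variety} is an integral separated scheme of finite type over a field, and a \emph{function field} is a finitely generated extension of $k$. A \emph{divisorial valuation} $v$ of a function field is a normalized discrete valuation whose ring $\sO_v$ is the local ring of a smooth $k$-variety at a point of codimension one. Sheaves are extended to essentially smooth $k$-schemes by colimits. Pullbacks of a section $a$ are often denoted by $a$ again.
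\end{nota}

\section{Preliminaries on reciprocity sheaves and symbols}

In this section $F$ is a reciprocity sheaf. We list the known results which we use.

\begin{para}\label{para:mod}
For the definition of $\tF$ see \cite[2.1]{RS-II}. The first two properties below are recalled in \cite[\S2]{RS-I} and \cite[\S3]{RS}; the third is \cite[Theorem 3.1]{Sa}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The assignment $V\mapsto\tF(V,D_{|V})$ is a Nisnevich sheaf $\tF_{(X,D)}$ on $X$. If $(X',D')$ is a modulus pair and $f\colon X'\to X$ satisfies $f(X'\setminus D')\subset U$ and $D'\ge f^*D$, then $f^*$ maps $\tF(X,D)$ to $\tF(X',D')$. This map is bijective if $f$ is proper and an isomorphism over $U$, and $D'=f^*D$.
\item\label{M2} If $X$ is proper, then $F(U)=\bigcup_{M\ge1}\tF(X,MD)$.
\item\label{M3} If $S$ is integral and essentially smooth, then $F(S)\to F(k(S))$ is injective.
\end{enumerate}

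Let $a\in F(U)$ and let $K$ be a function field. For a zero-cycle $Z=\sum m_pp$ on a $K$-scheme mapping to $U$, we set $a(Z)=\sum m_p\Tr_{k(p)/K}a(p)\in F(K)$. More generally, a finite flat scheme $Z$ over an essentially smooth $S$, with a map to $U$, defines a finite correspondence and hence an element $a(Z)\in F(S)$. Its value at a point of $S$ is the value of $a$ on the cycle of the fiber.
\end{para}

\begin{para}\label{para:cond}
Let $v$ be a divisorial valuation of a function field $L$ and let $a\in F(L)$. The \emph{motivic conductor} $c_v(a)$ is the least $n\ge0$ with $a\in\tF(\Spec\sO_v^h,n\cdot\text{closed point})$, see \cite{RS}. It is finite, and it is zero if and only if $a\in F(\sO_v)$. By \ref{M1} it has the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $\sO_v\to\sO_w$ is a local $k$-homomorphism of such rings with ramification index $e$, then $c_w(a)\le e\,c_v(a)$.
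\item\label{C2} If $a\in\tF(X,D)$ and $\rho\colon\Spec\sO_w\to X$ maps the generic point to $U$, then $c_w(\rho^*a)\le w(\rho^*D)$.
\end{enumerate}
\end{para}

\begin{para}\label{para:HS}
For a discrete valuation ring $(\sO,\fm)$ with fraction field $L$ and for $m\ge1$, let
\[\VV^m\subset\UU^m\subset K^M_d(L)\]
be the subgroups generated by the elements $\{u,u_1,\ldots,u_{d-1}\}$ with $u\in1+\fm^m$, where $u_i\in\sO^\times$ for $\VV^m$ and $u_i\in L^\times$ for $\UU^m$.

Let $W$ be a variety of dimension $d$ over a function field $K$. A \emph{maximal chain} on $W$ is a sequence of points $\ux=(x_0,\ldots,x_d)$ with $\dim\ol{\{x_i\}}=i$ and $x_{i-1}\in\ol{\{x_i\}}$. Omitting $x_r$ gives a \emph{chain with break at $r$}. The higher local symbol is a biadditive map
\[(-,-)_\ux=(-,-)_{W/K,\ux}\colon F(K(W))\times K^M_d(K(W))\to F(K).\]
By \cite[Proposition 5.3]{RS-II} it has the following properties.
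\begin{enumerate}[label=(HS\arabic*)]
\item\label{HS1} It depends only on an open neighborhood of $x_0$.
\item\label{HS2} If $d=0$, then $(a,m)_\ux=m\Tr_{K(W)/K}(a)$. If $d\ge1$, $W$ is regular at $x_{d-1}$, and $a\in F(\sO_{W,x_{d-1}})$, then $(a,\beta)_\ux=(a(x_{d-1}),\partial\beta)_{(x_0,\ldots,x_{d-1})}$, where $\partial$ is the tame symbol.
\item\label{HS3} If $W$ is regular at $x_{d-1}$ and $a$ has conductor $\le m$ there, with $m\ge1$, then $(a,-)_\ux$ vanishes on the group $\VV^m$ of $\sO_{W,x_{d-1}}$.
\item\label{HS4} Fix $a$, $\beta$, and a chain with break at $r<d$; if $r=0$, assume that $W$ is projective. As $\ux$ runs through the completions of this chain, almost all $(a,\beta)_\ux$ vanish, and their sum is zero.
\end{enumerate}
On a reducible scheme the symbol is taken on the component $\ol{\{x_d\}}$.
\end{para}

\begin{para}\label{para:curves}
On a curve $C$ we write $(a,u)_p$ or $(a,u)_{C/K,p}$ for the symbol at a closed point $p$. If $C$ is regular and projective, $a\in F(C^\circ)$ for a dense open $C^\circ$, and $\phi\in K(C)^\times$ is a unit at the points of $C\setminus C^\circ$, then \ref{HS2} and \ref{HS4} give
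\begin{equation}\label{eq:weil}
a(\Div\phi)=-\sum_{p\in C\setminus C^\circ}(a,\phi)_p.
\end{equation}
With \ref{M3} this implies $F(\P^1_K)=F(K)$. The symbol at $p$ is unchanged when $C$ is replaced by an \'etale neighborhood of $p$ with the same residue field \cite[Corollary 5.5]{RS-II}. For a curve over a finite extension $K'/K$ we have $(-,-)_{C/K,p}=\Tr_{K'/K}(-,-)_{C/K',p}$, by \eqref{eq:weil}, \ref{HS3}, and weak approximation. Hence the symbol at a smooth point with separable residue field $K'$ is the trace of a symbol at a rational point of $C_{K'}$.

We will verify moduli by the following criterion.
\begin{enumerate}[label=(M\arabic*),start=4]
\item\label{M4} Let $X$ be proper and $a\in F(U)$. Assume that $(\rho^*a,u)_z=0$ whenever $C$ is a regular projective curve over an infinite function field $K$, $\rho\colon C\to X$ is a $k$-morphism mapping the generic point to $U$, $z\in\rho^{-1}(D)$, and $u\in1+I_D\sO_{C,z}$. Then $a\in\tF(X,D)$.
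\end{enumerate}
Indeed, by \cite[Theorem 3.2.1]{KSY} and \ref{M3} it suffices that $a(\Div\phi)=0$ for all such $C$, over any function field $K$, and all $\phi\equiv1$ mod $\rho^*D$. As $F(K)\to F(K(T))$ is injective, we may take $K$ infinite, and then \eqref{eq:weil} applies.
\end{para}

\begin{para}\label{para:KS}
Let $Z$ be a smooth projective $K$-scheme of pure dimension $e\ge1$ and $\sG$ an abelian Zariski sheaf on $Z$. For each maximal chain $\ux$ there is a map $c_\ux\colon\sG_{x_e}\to H^e(Z,\sG)$, functorial in $\sG$, and the images of these maps generate $H^e(Z,\sG)$. A family of homomorphisms $\chi_\ux\colon\sG_{x_e}\to A$ to an abelian group has the form $\chi_\ux=\chi\circ c_\ux$, for a homomorphism $\chi\colon H^e(Z,\sG)\to A$, if and only if the following hold:
\begin{enumerate}[label=(\alph*)]
\item\label{KSa} for each chain with break at $r<e$ and each $g\in\sG_{x_e}$, the sum of the $\chi_\ux(g)$ over the completions $\ux$ is finite and zero;
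\item\label{KSb} each $\chi_\ux$ vanishes on the image of $\sG_{x_{e-1}}$.
\end{enumerate}
This is the Zariski version of \cite[Lemma 1.6.3]{KS}, see \cite[Proposition 3.5 and 3.7]{RS-II}.
\end{para}

\section{Some auxiliary computations with symbols}

In this section $F$ is a reciprocity sheaf and $K$, $\kappa$ are function fields.

\begin{lem}\label{lem:K}
Let $(\sO,\fm)$ be a discrete valuation ring and $m\ge1$.
\begin{enumerate}[label=(\arabic*)]
\item\label{K1} For $A,B\in\fm$ with $A\ne0$ we have $\{1-A,1-B\}=\{1-AB,-A\tfrac{1-B}{1-A}\}$.
\item\label{K2} $\UU^{m+1}\subset\VV^m$.
\item\label{K3} If $\Q\subset\sO$, then $\UU^m=\VV^m$.
\end{enumerate}
\end{lem}
\begin{proof}
These facts are well known. For \ref{K1} expand $\{x,1-x\}=0$ with $x=(1-AB)/(1-A)$. Let $t$ be a uniformizer. As $\{t,t\}=\{t,-1\}$, in \ref{K2} and \ref{K3} it suffices to treat the elements $\{u,t\}$. For $u\in1+\fm^{m+1}$ set $y=u+(1-u)/t\in1+\fm^m$. Then $1-ty=u(1-t)$, whence $\{u,t\}=\{1-ty,t\}=\{y,1-ty\}\in\VV^m$. In the situation of \ref{K3}, an element of $1+\fm^m$ which is not in $1+\fm^{m+1}$ is congruent modulo $\fm^{m+1}$ to $(1+xt^m)^m$ for a unit $x$. We conclude by \ref{K2} and $m\{1+xt^m,t\}=-\{1+xt^m,-x\}$.
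\end{proof}

\begin{lem}[{cf.\ \cite[Lemma 7.1]{RS-II}}]\label{lem:chain}
Let $x_0$ be a regular closed point of a $K$-variety $W$, with regular parameters $t,\theta_1,\ldots,\theta_{d-1}$. Let $\ux$ be the maximal chain in which $x_i$, for $i<d$, is the prime ideal $(t,\theta_1,\ldots,\theta_{d-1-i})$. Let $\Gamma$ be the curve through $x_0$ defined by $\theta_1,\ldots,\theta_{d-1}$. Then for $a\in F(\sO_{W,x_0}[1/t])$ and $u\in\sO_{W,x_0}^\times$ we have
\[(a,\{u,\theta_1,\ldots,\theta_{d-1}\})_\ux=\pm(a_{|\Gamma},u_{|\Gamma})_{x_0},\]
with a sign depending only on $d$.
\end{lem}
\begin{proof}
We may assume $d\ge2$. Apply \ref{HS4} with break at $d-1$. At each point of codimension one which specializes to $x_{d-2}$ and differs from $x_{d-1}$, the section $a$ is regular, so \ref{HS2} applies. The tame symbol of $\{u,\theta_1,\ldots,\theta_{d-1}\}$ is $\pm\{u,\theta_2,\ldots,\theta_{d-1}\}$ at the point $(\theta_1)$ and is zero at the other such points. We conclude by induction, applied to the divisor $\theta_1=0$.
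\end{proof}

\begin{lem}\label{lem:b}
Let $C$ be an integral $\kappa$-curve, $x\in C$ a smooth rational point, $a\in F(\kappa(C))$, and $\phi\in\fm_x$. Write $\A^1_\kappa=\Spec\kappa[y]$. There is an element $b_\phi\in F(\A^1_\kappa)$ with $b_\phi(0)=0$ such that
\[(a,P(\phi))_{C_K/K,x}=b_\phi\big(\Div P(1/y)\big)\]
for all function fields $K\supset\kappa$ and all polynomials $P$ over $K$ with $P(0)=1$.
\end{lem}
\begin{proof}
We may assume that $C$ is regular and projective. It is geometrically integral, as it has a smooth rational point. Let $C^\circ\subset C\setminus\{x\}$ be a dense open which is smooth over $\kappa$ and on which $a$ is defined, and let $M\ge1$ bound the conductors of $a$ on $C$. Choose $f\in\kappa(C)^\times$ with $f-\phi\in\fm_x^M$ and $f\in\fm_p^M$ for the other points $p\notin C^\circ$. Then $h=1/f\colon C\to\P^1_\kappa$ is finite and $h^{-1}(\A^1_\kappa)\subset C^\circ$, so $h_*a\in F(\A^1_\kappa)$ is defined. Apply \eqref{eq:weil} to $P(f)$ on the normalization of $C_K$. By \ref{C1} and \ref{HS3} only $x$ contributes to the sum, and there $P(f)$ can be replaced by $P(\phi)$. Thus
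\[(a,P(\phi))_x=-a(\Div P(f))=-(h_*a)\big(\Div P(1/y)\big).\]
The last cycle has degree zero, so we can take $b_\phi=(h_*a)(0)-h_*a$.
\end{proof}

\section{A deformation argument}\label{sec:def}

In this section $F$ is a reciprocity sheaf. As a preparation for Theorem \ref{thm:one} we show that the conductor can be read off from smooth transversal curves. Since the definition of $\tF$ involves a compactification, which need not be smooth, we have to allow singular varieties in Proposition \ref{prop:def}.

\begin{para}\label{para:arc}
Let $v$ be a divisorial valuation of a function field $L$. A \emph{transversal arc} at $v$ consists of a curve $\Gamma$ over a function field $K$, a smooth $K$-rational point $p\in\Gamma$, and a local $k$-homomorphism $\gamma\colon\sO_v\to\sO_{\Gamma,p}$ of ramification index one. For $n\ge1$ we say that $a\in F(L)$ \emph{satisfies ${\rm A}(v,n)$} if
\[(a,u)_{\Gamma/K,p}=0\quad\text{for all transversal arcs and all } u\in1+\fm_p^n.\]
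By \ref{para:curves} the same vanishing then holds if $k(p)$ is only separable over $K$. By \ref{C1} and \ref{HS3}, the inequality $c_v(a)\le n$ implies ${\rm A}(v,n)$.
\end{para}

\begin{prop}\label{prop:def}
Let $X$ be a normal projective $k$-variety of dimension $d\ge1$, let $\Delta=\sum n_i\Delta_i$ be a Weil divisor with all $n_i\ge1$, and let $v_i$ be the valuation of $\Delta_i$. Set
\[I_\Delta=\sO_X(-\Delta),\qquad\Jac_X=\Fitt_d(\Omega^1_{X/k}),\qquad\fb=I_\Delta\cdot\Jac_X,\]
so that $U=X_{\rm reg}\setminus|\Delta|$ is the complement of the zero set of $\fb$. Let $X'$ be the blow-up of $\fb$ and $R$ the divisor on $X'$ defined by $\fb$. If $a\in F(U)$ satisfies ${\rm A}(v_i,n_i)$ for all $i$, then $a\in\tF(X',R)$.
\end{prop}
\begin{proof}
We use \ref{M4}. Let $C$ be a regular projective curve over an infinite function field $K$, let $\rho\colon C\to X$ map the generic point to $U$, and let $z\notin\rho^{-1}(U)$ and $u\in1+\fb\sO_{C,z}$. We have to show $(a,u)_z=0$.

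By \ref{M2} we have $a\in\tF(X',MR)$ for some $M\ge1$. Set $\fn=\fb^M$. By \ref{C2} and \ref{HS3},
\begin{equation}\label{eq:apriori}
(a,1+\fn\sO_{C',p})_p=0
\end{equation}
for every regular curve $C'$ over a function field which maps to $X$, generically to $U$, and every point $p\in C'$ not lying over $U$.

\emph{1st step: a complete intersection containing $C$.}
Embed $C$ in $\P^N_K$ and then, using $\rho$, in $W=X\times_k\P^N_K$. Let $I$ be the ideal of $C$ in $W$ and $r=d+N-1$ its codimension. Choose a very ample $\sM$ on $W$ such that $I\otimes\sM$ is globally generated. Let $\Gamma\supset C$ be the zero scheme of $r$ general sections $g_1,\ldots,g_r$ of $I\otimes\sM$. These sections have no base points outside $C$. Hence $\Gamma$ has pure dimension one and only finitely many of its points lie over $X\setminus U$.

The $\sO_{C,z}$-module $(I/I^2)_z$ has rank $r$, since $W$ is regular at the generic point of $C$, and the general $g_i$ map to a basis of its torsion free quotient. Let $J\subset\sO_{\Gamma,z}$ be the ideal of $C$. Then $J/J^2$ is isomorphic to the torsion submodule of $(I/I^2)_z$. In particular $C$ has multiplicity one in $\Gamma$. The inclusions $C\subset X\times_kC\subset W$ give a surjection $(I/I^2)_z\to(\rho^*\Omega^1_{X/k})_z$ whose kernel is generated by $N-1$ elements, because $C$ is regular. Therefore
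\[\Fitt_0(J/J^2)=\Fitt_r\big((I/I^2)_z\big)\supset\Jac_X\cdot\sO_{C,z}.\]
The ideal $\Fitt_0(J)\subset\sO_{\Gamma,z}$ annihilates $J$ and maps onto $\Fitt_0(J/J^2)$. So there is an element
\[q\in I_\Delta\sO_{\Gamma,z}\quad\text{with}\quad qJ=0\quad\text{and}\quad(1+q)_{|C}=u.\]
As $qJ=0$, the function $q$ vanishes on all components of $\Gamma$ through $z$ other than $C$.

\emph{2nd step: the family.}
Let $S$ be the localization of the affine space $H^0(W,\sM)^r$ at the point $(g_1,\ldots,g_r)$, and let $\sC\subset W\times_KS$ be the universal zero scheme. Its closed fiber is $\Gamma$. The closed subscheme $B\subset\sC$ defined by $\fn$ is proper over $S$ with finite closed fiber $B_0$, hence is finite over $S$. Choose $\tilde q\in I_\Delta\sO(B)$ whose restriction to $B_0$ is $q$ at $z$ and zero at the other points. Then $1+\tilde q$ is a unit on $B$.

By Serre vanishing, a high power of $\sM$ has sections $s_0,s_1$ over $\sC$ such that $s_0$ is a generator along $B$, $s_1=(1+\tilde q)s_0$ on $B$, and neither section vanishes on a component of $\Gamma$. Their zero schemes $Z_0,Z_1\subset\sC$ are finite over $S$ and lie over $U$. Each is cut out by $r+1$ equations in a smooth $S$-scheme of relative dimension $r+1$, so it is flat over $S$. Set
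\[b=a(Z_1)-a(Z_0)\in F(S),\qquad\phi=s_1/s_0.\]
Let $\xi$ be the closed or the generic point of $S$. Denote by $\Gamma_j$ the normalizations of the reduced components of $\sC_\xi$ and by $m_j$ their multiplicities. By \eqref{eq:weil},
\begin{equation}\label{eq:bxi}
b(\xi)=\sum_jm_j\,a(\Div\phi_{|\Gamma_j})=-\sum_jm_j\sum_{p\in\Gamma_j\text{ over }B}(a,\phi)_{\Gamma_j/k(\xi),p}.
\end{equation}

\emph{3rd step: comparison of the two fibers.}
At the closed point, \eqref{eq:apriori} allows us to replace $\phi$ in \eqref{eq:bxi} by $1+q$ at the points over $z$, and by $1$ elsewhere. By the first step the result is $-(a,u)_z$.

The generic fiber misses every closed subset of $W$ of codimension $\ge2$. Hence each of its points in $B$ lies over the generic point of some $\Delta_i$. As $k$ is perfect, $\Delta_i\times_k\P^N_K$ is geometrically reduced, so by Bertini's theorem it meets the generic fiber in an \'etale $k(S)$-scheme. Thus each point $p$ in \eqref{eq:bxi} is a smooth point with separable residue field, whose local ring has ramification index one over $\sO_{v_i}$. Since $\tilde q\in I_\Delta\sO(B)$ and $\fn\subset I_\Delta$, we have $\phi\in1+\fm_p^{n_i}$. By ${\rm A}(v_i,n_i)$ all terms vanish. So $b=0$ by \ref{M3}, and therefore $(a,u)_z=0$.
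\end{proof}

\begin{cor}\label{cor:def}
\begin{enumerate}[label=(\arabic*)]
\item\label{def1} Let $(X,D)$ be a modulus pair with $X$ smooth. If $a\in F(U)$ satisfies ${\rm A}(v,v(D))$ for the valuation $v$ of each component of $D$, then $a\in\tF(X,D)$.
\item\label{def2} In the situation of \ref{para:arc}, condition ${\rm A}(v,n)$ is equivalent to $c_v(a)\le n$.
\end{enumerate}
\end{cor}
\begin{proof}
\ref{def1}. By \ref{M1} we may assume that $X$ is affine. Let $\ol X$ be the normalization of a projective closure. Then $\ol X\setminus X$ has pure codimension one. Let $\Delta$ be the sum of the closure of $D$ and of the components of $\ol X\setminus X$, the latter taken with multiplicity $\max(c_v(a),1)$. Proposition \ref{prop:def} applies to $(\ol X,\Delta)$. As $\fb_{|X}=I_D$, we conclude by restricting to $X$.

\ref{def2}. Apply \ref{def1} to $(X,nH)$, where $X$ is a smooth model of $L$ and $H$ is the prime divisor of $v$, with $X$ so small that $a\in F(X\setminus H)$.
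\end{proof}

\section{Characterization of the modulus by one symbol for each divisor}

In this section $F$ is a reciprocity sheaf and $v$ is a divisorial valuation of a function field $L$ of transcendence degree $d$ over $k$. We denote its residue field by $\kappa$.

\begin{defn}\label{defn:sigma}
Choose a uniformizer $t$ and elements $z_1,\ldots,z_{d-1}\in\sO_v$ whose residues $\zeta_1,\ldots,\zeta_{d-1}$ form a separating transcendence basis of $\kappa/k$. Choose a smooth $k$-variety $X$ having $\sO_v$ as a local ring, such that $(t,z_1,\ldots,z_{d-1})\colon X\to\A^d$ is \'etale. For any function field $K\supset\kappa$, the map $\Spec K\to\Spec\kappa\to X$ defines a rational point $x_0\in X_K$ with regular parameters
\[t,\quad\theta_1=z_1-\zeta_1,\quad\ldots,\quad\theta_{d-1}=z_{d-1}-\zeta_{d-1},\]
where the $\zeta_j$ are viewed as constants. Let $\ux$ be the associated chain, as in Lemma \ref{lem:chain}.

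Now take $K=\kappa(T)$. Choose distinct elements $\lambda_0,\ldots,\lambda_{2d-1}\in\kappa$; this is possible, as $\kappa$ is infinite for $d\ge2$. Set
\[\tau_j=\frac1{T-\lambda_j},\qquad u_m(\tau)=1+\frac{\tau t^m}{1-\tau t}.\]
For $n\ge1$ we define, with $\delta_{ij}$ the Kronecker symbol,
\[\beta_{v,n}=\sum_{i=0}^{d-1}\big\{u_n(\tau_{2i})\,u_{n+1}(\tau_{2i+1}),\ \theta_1-\delta_{i1}t,\ \ldots,\ \theta_{d-1}-\delta_{i,d-1}t\big\}.\]
This element lies in the group $\VV^n$ of $\sO_{X_K,x_{d-1}}$. For $a\in F(L)$ we set
\[\sigma_{v,n}(a)=(a,\beta_{v,n})_{X_K/K,\ux}\in F(\kappa(T)).\]
\end{defn}

The symbol depends on the choices made, but by the next theorem its vanishing does not.

\begin{thm}\label{thm:one}
For $a\in F(L)$ and $n\ge1$ we have $c_v(a)\le n$ if and only if $\sigma_{v,n}(a)=0$.
\end{thm}
\begin{proof}
If $c_v(a)\le n$, then $\sigma_{v,n}(a)=0$ by \ref{C1} and \ref{HS3}. Conversely assume $\sigma_{v,n}(a)=0$, and suppose $c_v(a)=s+1$ with $s\ge n$. We will show that $a$ satisfies ${\rm A}(v,s)$, contradicting Corollary \ref{cor:def}\ref{def2}.

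For $0\le i\le d-1$, let $C_i\subset X_\kappa$ be the integral curve through $x_0$ which is defined there by the equations $\theta_j=\delta_{ij}t$, $1\le j\le d-1$. It is smooth at $x_0$ with uniformizer $t$, and its generic point maps to $\Spec L$.

\begin{claim}\label{claim:lines}
For all $i$, all function fields $K\supset\kappa$, and all $c\in K$, we have $(a,1+ct^s)_{C_{i,K}/K,x_0}=0$.
\end{claim}

Apply Lemma \ref{lem:b} to $C_i$ and set $b_{i,m}=b_{t-t^m}-b_t\in F(\A^1_\kappa)$. Then
\begin{equation}\label{eq:P}
\Big(a,\frac{P(t-t^m)}{P(t)}\Big)_{C_{i,K}/K,x_0}=b_{i,m}\big(\Div P(1/y)\big)
\end{equation}
for all polynomials $P$ over $K$ with $P(0)=1$. For $P(t)=1-\tau t$ the quotient on the left is $u_m(\tau)$, and the right hand side is $b_{i,m}(\tau)$. Replacing $\theta_j$ by $\theta_j-\delta_{ij}t$ does not change the chain $\ux$. So Lemma \ref{lem:chain} gives
\[0=\pm\sigma_{v,n}(a)=\sum_{i=0}^{d-1}\big(\tau_{2i}^*b_{i,n}+\tau_{2i+1}^*b_{i,n+1}\big)\quad\text{in }F(\kappa(T)).\]
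Here $\tau_j$ is an isomorphism $\P^1_\kappa\setminus\{\lambda_j\}\to\A^1_\kappa$. The summand with index $j$ is regular away from $\lambda_j$. It is also regular at $\lambda_j$, because all the other summands are. By \ref{M3} it extends to a section in $F(\P^1_\kappa)=F(\kappa)$. Since $b_{i,m}(0)=0$, we obtain $b_{i,n}=b_{i,n+1}=0$ for all $i$.

Choose $m\in\{n,n+1\}$ such that $e=s-m+1$ is positive and nonzero in $k$. This is possible: if $s-n+1$ is zero in $k$, then $s-n$ is positive and nonzero in $k$. For $P(t)=1+c't^e$ we have, modulo $t^{s+1}$,
\[\frac{P(t-t^m)}{P(t)}\equiv\begin{cases}1-ec't^s&\text{if }m\ge2,\\1-c't^s&\text{if }m=1.\end{cases}\]
The symbol vanishes on $1+\fm_{x_0}^{s+1}$ by \ref{C1} and \ref{HS3}. Hence \eqref{eq:P}, for a suitable $c'$, proves Claim \ref{claim:lines}.

\medskip

Now let $(\Gamma,p,\gamma)$ be a transversal arc at $v$, over a field $K$. We view $K$ as an extension of $\kappa$ via $\gamma$. After shrinking $\Gamma$, the function $\gamma(t)$ is an \'etale map $\Gamma\to\A^1_K$. Set $W=X_K\times_{\A^1_K}\Gamma$, where $X_K$ maps to $\A^1_K$ by $t$. This is an \'etale neighborhood of $x_0$, with distinguished rational point $w=(x_0,p)$. Let $\underline w$ be the chain on $W$ associated to the parameters $t,\theta_1,\ldots,\theta_{d-1}$ at $w$.

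For $h=(h_1,\ldots,h_{d-1})\in\fm_p^{\oplus(d-1)}$, let $\Gamma_h\subset W$ be the curve through $w$ defined by $\theta_j=h_j$ for all $j$. For $c\in K$ set
\[\psi(h,c)=\big(a,\{1+ct^s,\theta_1-h_1,\ldots,\theta_{d-1}-h_{d-1}\}\big)_{\underline w}.\]
By Lemma \ref{lem:chain} this equals $\pm(a,1+ct^s)_{\Gamma_h/K,w}$. Write $h_j\equiv\nu_jt$ mod $t^2$ with $\nu_j\in K$, and set $h^{(i)}=(\delta_{ij}t)_j$. We claim that
\begin{equation}\label{eq:linear}
\psi(h,c)=\psi(0,c)+\sum_{i=1}^{d-1}\big(\psi(h^{(i)},c\nu_i)-\psi(0,c\nu_i)\big).
\end{equation}
To see this we compute in the Milnor $K$-group of the function field, with respect to the divisor $t=0$. By \ref{C1} and \ref{HS3} we may work modulo $\VV^{s+1}$, which contains $\UU^{s+2}$ by Lemma \ref{lem:K}\ref{K2}. The $\theta_j$ are units along this divisor. Write $\theta_j-h_j=\theta_j(1-h_j/\theta_j)$ and expand. A term which contains two of the factors $1-h_j/\theta_j$ lies in $\UU^{s+2}$, by two applications of Lemma \ref{lem:K}\ref{K1}. For a term with exactly one such factor, the same lemma gives
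\[\Big\{1+ct^s,1-\frac{h_i}{\theta_i},\theta_1,\ldots,\widehat{\theta_i},\ldots,\theta_{d-1}\Big\}\equiv s\Big\{1+\frac{c\nu_it^{s+1}}{\theta_i},t,\theta_1,\ldots,\widehat{\theta_i},\ldots,\theta_{d-1}\Big\}.\]
The right hand side depends only on $i$ and on the product $c\nu_i$. This proves \eqref{eq:linear}.

The curves $\Gamma_0$ and $\Gamma_{h^{(i)}}$ are, near $w$, \'etale neighborhoods of $x_0$ in $C_{0,K}$ and $C_{i,K}$. By \ref{para:curves} and Claim \ref{claim:lines}, the right hand side of \eqref{eq:linear} is zero. For $h_j=\gamma(z_j)-\zeta_j$ the curve $\Gamma_h$ agrees near $w$ with the graph of the given arc. Hence $(a,1+ct^s)_{\Gamma/K,p}=0$ for all $c\in K$. This symbol also vanishes on $1+\fm_p^{s+1}$. Thus $a$ satisfies ${\rm A}(v,s)$, which is the desired contradiction.
\end{proof}

\begin{cor}\label{cor:one}
Let $(X,D)$ be a modulus pair and $a\in F(U)$. If $a\in\tF(X,D)$, then $\sigma_{v,v(D)}(a)=0$ for all divisorial valuations $v$ of $k(X)$ with center in $|D|$. Conversely, $a\in\tF(X,D)$ in each of the following cases:
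\begin{enumerate}[label=(\arabic*)]
\item\label{one1} $X$ is smooth and $\sigma_{v,v(D)}(a)=0$ for the valuations $v$ of the components of $D$;
\item\label{one2} $X$ is proper and $\sigma_{v,v(D)}(a)=0$ for all $v$ with center in $|D|$.
\end{enumerate}
\end{cor}
\begin{proof}
The first assertion follows from \ref{C2} and Theorem \ref{thm:one}, and \ref{one1} follows from Theorem \ref{thm:one} and Corollary \ref{cor:def}.

For \ref{one2} take $\rho\colon C\to X$ and $z$ as in \ref{M4}. Set $R=\sO_{C,z}$ and let $\varpi$ be a uniformizer. Let $V$ be an affine neighborhood of $\rho(z)$ on which $D=\Div(f)$, and let $n\ge1$ be the order of $\rho^*f$ at $z$. By \ref{HS3} it suffices to show that $\rho^*a$ has conductor $\le n$ at $z$. The $R$-scheme
\[\Spec\big((\sO(V)\otimes_kR)[y^{\pm1}]/(f-\varpi^ny)\big)\]
has the smooth generic fiber $(V\cap U)\otimes_k\Frac(R)$, and $\rho$ defines a section of it. By N\'eron's smoothening \cite[3.1, Theorem 3]{BLR}, this section lifts to a smooth $R$-scheme with the same generic fiber. Localize the latter at the closed point of the section and spread out over $k$. We obtain a smooth $k$-variety $Q$ and a factorization $\Spec R\to Q\to V$ of $\rho$, such that $Q\to V$ is dominant, $\varpi$ is a function on $Q$ defining a prime divisor $H$, and $D$ pulls back to $nH$.

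The valuation of $H$ is nontrivial on $k(X)$. By Abhyankar's inequality and Zariski's lemma \cite[Lemma 2.45]{KM}, its restriction is $e\cdot v$ for a divisorial valuation $v$, which has center in $|D|$. By \ref{C1} and Theorem \ref{thm:one}, the conductor of $a$ along $H$ is at most $e\,v(D)=n$. So $a\in\tF(Q,nH)$ by Corollary \ref{cor:def}, and we conclude by \ref{C2}.
\end{proof}

\section{Singular pairs in characteristic zero}

In this section $k$ has characteristic zero, except in \ref{exs}. We fix a modulus pair $(X,D)$ of dimension $d$, with no assumption on the singularities of $X$ along $D$. Recall that the sheaf $\pi_*\omega_Y$ does not depend on the resolution $\pi\colon Y\to X$.

\begin{thm}\label{thm:top}
Let $\bn=(n_v)$ be a finite family as in \eqref{eq:Fn}. The following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{top1} $F_\bn\subset\tF_{(X,D)}$ for every reciprocity sheaf $F$.
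\item\label{top2} $\omega_\bn\subset(\pi_*\omega_Y)(D)$.
\end{enumerate}
\end{thm}

\begin{para}\label{para:inputs}
The proof uses three known results. In the first two, $Z$ is a smooth projective scheme of pure dimension over a field of characteristic zero.
\begin{enumerate}[label=(\Alph*)]
\item\label{BS} If $B$ is a simple normal crossing divisor on $Z$ and $\mathcal N$ is a big line bundle, then $H^0(Z,\Omega^j_Z(\log B)\otimes\mathcal N^{-1})=0$ for $j<\dim Z$. This is Bogomolov--Sommese vanishing \cite[Corollary 6.9]{EV}.
\item\label{inj} If $C$ is an effective divisor on $Z$ and $C_{\rm red}$ has simple normal crossings, then $H^j(Z,\sO(-C))\to H^j(Z,\sO(-C_{\rm red}))$ is surjective for all $j$. This is the dual form of the injectivity theorem of Esnault--Viehweg and Ambro \cite{Am}, see \cite[1.7]{Fu}.
\item\label{BK} For a discrete valuation ring $(\sO,\fm)$ with residue field $\kappa$ and for $s\ge1$, there is a homomorphism
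\[\fm^s/\fm^{s+1}\otimes_\kappa\Omega^{d-1}_{\kappa/\Z}\to\UU^s/\UU^{s+1}\]
sending $g\otimes\dlog\bar u_1\cdots\dlog\bar u_{d-1}$ to $\{1+g,u_1,\ldots,u_{d-1}\}$, for $u_j\in\sO^\times$. See \cite[\S4]{BK} and \cite[\S2]{RS-Chow}.
\end{enumerate}
\end{para}

\begin{proof}[Proof of Theorem \ref{thm:top}]
For the reciprocity sheaf $F=\Omega^d_{-/k}$ and a divisorial valuation $v$ of $k(X)$, the conductor $c_v$ is the pole order along $v$, by \cite[Theorem 6.4]{RS}. Thus $F_\bn=\omega_\bn$, and \ref{top1} implies \ref{top2} by \ref{C2}.

Assume \ref{top2}. Both conditions are local, so we may assume that $X$ is affine. Suppose that $a\in F_\bn(X)$ does not lie in $\tF(X,D)$. We will construct a local section of $\omega_\bn$ which violates \ref{top2}.

\emph{1st step: choice of a divisor.}
By Zariski's lemma and Hironaka's theorem we can choose for $\pi\colon Y\to X$ a composition of blow-ups with centers over $|D|$, such that $Y$ is smooth, $\pi^{-1}(|D|)=\bigcup E_i$ has simple normal crossings, and each index $v$ of $\bn$ is the valuation of some $E_i$. There is an effective divisor $A=\sum A_iE_i$ such that $-A$ is $\pi$-ample. Write $\pi^*D=\sum D_iE_i$, let $c_i$ be the conductor of $a$ along $E_i$, and set
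\[s_i=\max(c_i-1,0),\qquad\Sigma=\sum s_iE_i.\]
By \ref{M1} and Corollary \ref{cor:def} we have $c_i>D_i$, that is $s_i\ge D_i$, for some $i$. For a small rational $\varepsilon>0$ let $\mu$ be the maximum of the numbers $s_i/(D_i+\varepsilon A_i)$, attained at $i=0$ say. Since $\varepsilon$ is small,
\begin{equation}\label{eq:s}
s:=s_0=c_0-1\ge D_0\ge1.
\end{equation}
Let $x\in X$ be the image of the generic point of $E_0$, and let $\Phi$ be the fiber of $E_0$ over $x$. It is a smooth projective $k(x)$-variety. The $\Q$-divisor $\mu(\pi^*D+\varepsilon A)-\Sigma$ is effective and does not contain $E_0$, while $-(\pi^*D+\varepsilon A)$ is ample on $\Phi$. Therefore
\begin{equation}\label{eq:big}
\sO_Y(-\Sigma)_{|\Phi}\text{ is big.}
\end{equation}

Shrink $X$ around $x$, keeping it affine, so that there are units $w_1,\ldots,w_e\in\sO(X)^\times$ whose residues form a transcendence basis of $k(x)/k$. Choose a smooth projective compactification $\ol Y$ of $Y$ such that $E=\ol Y\setminus U$ is a simple normal crossing divisor. From now on the $E_i$ are all the components of $E$, and $c_i$, $s_i$, and $\Sigma$ are defined accordingly. Set $E'=E-E_0$.

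By Theorem \ref{thm:one} the symbol $\sigma_{v,s}(a)$ for the valuation $v$ of $E_0$ is nonzero. We fix its field $K=k(E_0)(T)$ and set $Z=E_{0,K}$.

\emph{2nd step: a nonzero symbol of a special form.}

\begin{claim}\label{claim:special}
There are a maximal chain $\ux$ on $\ol Y_K$ with $x_{d-1}\in Z$, an element $g\in\fm_{x_{d-1}}^s$, and elements $y_1,\ldots,y_{d-1}\in K^\times\cup\{w_1,\ldots,w_e\}$, such that
\[(a,\{1+g,y_1,\ldots,y_{d-1}\})_\ux\ne0.\]
\end{claim}

For $d=1$ this is the nonvanishing of $\sigma_{v,s}(a)$. Let $d\ge2$, and consider the quasi-coherent sheaves
\[\sL=\sO(-\Sigma-E')_{|Z},\qquad\sG=\sL\otimes\Omega^{d-1}_{Z/\Q}(\log E').\]
Maximal chains on $Z$ correspond to maximal chains $\ux$ on $\ol Y_K$ with $x_{d-1}\in Z$. For such a chain, $(a,-)_\ux$ vanishes on $\UU^{s+1}$, by \ref{HS3} and Lemma \ref{lem:K}\ref{K3}. Composing it with the map \ref{para:inputs}\ref{BK} we obtain $\chi_\ux\colon\sG_{x_{d-1}}\to F(K)$.

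Condition \ref{para:KS}\ref{KSa} holds by \ref{HS4}. We check \ref{para:KS}\ref{KSb}. The stalk of $\sG$ at $z=x_{d-2}$ is additively generated by the elements $g\otimes\dlog u_1\cdots\dlog u_{d-1}$, where $g\in\sO(-\Sigma-E')_z$ and each $u_j$ is a unit of $\sO_{\ol Y_K,z}$ or a local equation of a component of $E'$. Apply \ref{HS4}, with break at $d-1$, to $\beta=\{1+g,u_1,\ldots,u_{d-1}\}$. A divisor through $z$ which is not in $E_K$ contributes zero by \ref{HS2}. Along a divisor over $E_i$, $i\ne0$, we have $\beta\in\UU^{s_i+1}=\VV^{s_i+1}$ and $c_i\le s_i+1$, so it contributes zero by \ref{HS3}. Hence the one remaining term $(a,\beta)_\ux$ vanishes, as required. We obtain a homomorphism
\[\chi\colon H^{d-1}(Z,\sG)\to F(K),\]
which is nonzero because $\sigma_{v,s}(a)\ne0$.

Let $\sG'\subset\sG$ be the sum of the subsheaves $\sL\cdot\dlog y_1\cdots\dlog y_{d-1}$, with $y_j$ as in the claim. By \ref{para:KS}, applied to $\sG'$, the claim follows if $H^{d-1}(Z,\sG')\to H^{d-1}(Z,\sG)$ is surjective. So it suffices to show $H^{d-1}(Z,\sG/\sG')=0$. By Serre duality and passage to the limit over coherent subsheaves, this amounts to
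\begin{equation}\label{eq:Hom}
\Hom(\sG/\sG',\omega_{Z/K})=0.
\end{equation}

A homomorphism to $\omega_{Z/K}$ is determined at the generic points of $Z$. These lie on the schemes $\Phi'=\Phi\otimes_{k(x)}K'$, where $K'$ runs through the function fields of the components of $\ol{\{x\}}_K$. The field $K'$ is finite over $K(w_1,\ldots,w_e)$. Hence the restriction of $\sG'$ to $\Phi'$ is $\sL\otimes_{K'}\Omega^{d-1}_{K'/\Q}$, and the restriction of $\sG/\sG'$ has a finite filtration with graded pieces
\[\sL\otimes\Omega^j_{\Phi'/K'}(\log E')\otimes_{K'}\Omega^{d-1-j}_{K'/\Q},\qquad1\le j\le m:=\dim\Phi.\]
The restriction of $\omega_{Z/K}$ is isomorphic to $\omega_{\Phi'/K'}$. The wedge product gives
\[\Hom\big(\sL\otimes\Omega^j_{\Phi'/K'}(\log E'),\omega_{\Phi'/K'}\big)=H^0\big(\Phi',\Omega^{m-j}_{\Phi'/K'}(\log E')\otimes\sO(\Sigma)\big).\]
For $j\ge1$ this group is zero, by \eqref{eq:big}, \ref{para:inputs}\ref{BS}, and flat base change. This proves \eqref{eq:Hom} and Claim \ref{claim:special}.

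\emph{3rd step: from the symbol to a differential form.}
Fix $y_1,\ldots,y_{d-1}$ as in the claim. Let $C$ be the divisor on $\ol Y$ in which $E_i$ has multiplicity $c_i$ if it meets $Y$, and multiplicity $\max(c_i,1)$ otherwise. Set $B=C_{\rm red}$. By \eqref{eq:s} we have $C-E_0\ge B$. For an effective divisor $G$ on $\ol Y$ set $\sV_G=\Ker(\sO^\times_{\ol Y_K}\to\sO^\times_{G_K})$. Cohomology is taken on $\ol Y_K$ in what follows.

The maps $u\mapsto(a,\{u,y_1,\ldots,y_{d-1}\})_\ux$, for all maximal chains $\ux$ on $\ol Y_K$, satisfy the conditions of \ref{para:KS} for the sheaf $\sV_C$. Indeed, \ref{KSa} is \ref{HS4}. If $x_{d-1}$ lies in $C_K$, then \ref{KSb} holds by \ref{HS3} and Lemma \ref{lem:K}\ref{K3}. If it does not, then $a$ is regular and the $y_j$ are units at $x_{d-1}$, and \ref{KSb} holds by \ref{HS2}. So these maps factor through $H^d(\sV_C)$. For $\ux$ and $g$ as in Claim \ref{claim:special} we deduce
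\[0\ne c_\ux(1+g)\in H^d(\sV_C).\]

As $1+g$ lies in the stalk of $\sV_{C-E_0}$ at $x_{d-1}$, this class dies in $H^d(\sV_{C-E_0})$. It is thus the boundary of a class in $H^{d-1}(\sV_{C-E_0}/\sV_C)$, and the boundary map factors through $H^{d-1}(\sV_B/\sV_C)$. The ideal $\sO(-B)/\sO(-C)$ is nilpotent, so the logarithm identifies $\sV_B/\sV_C$ with it, and identifies $\sV_{C-E_0}/\sV_C$ with $\sO(E_0-C)/\sO(-C)$. Consequently the first map in
\[H^{d-1}\big(\sO(E_0-C)/\sO(-C)\big)\to H^{d-1}\big(\sO(-B)/\sO(-C)\big)\to H^d(\sO(-C))\]
is nonzero. The second map, a boundary map for coherent sheaves, is injective by \ref{para:inputs}\ref{inj}. Hence the composition is nonzero, which means that $H^d(\sO(-C))\to H^d(\sO(E_0-C))$ is not injective. By flat base change and Serre duality there is a form
\[\alpha\in H^0\big(\ol Y,\omega_{\ol Y}(C)\big)\setminus H^0\big(\ol Y,\omega_{\ol Y}(C-E_0)\big).\]

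This form is regular on $U$. Along each $E_i$ which meets $Y$, its pole order is at most the conductor of $a$. So $\alpha\in\omega_\bn(X)$. But its pole order along $E_0$ is $c_0>D_0$, by \eqref{eq:s}. This contradicts \ref{top2}.
\end{proof}

Now let $X$ be normal, with canonical sheaf $\omega_X$. We write $F_\gen$ for the sheaf $F_\bn$ defined by the valuations $v$ of the components of $D$, with $n_v=v(D)$. By \ref{HS3} and Theorem \ref{thm:one}, its sections are exactly those which satisfy all the equations \eqref{eq:RS}.

\begin{cor}\label{cor:normal}
Let $X$ be normal and let $r$ be the number of components of $D$.
\begin{enumerate}[label=(\arabic*)]
\item\label{normal1} Let $0\ne g\in\sO(X)$. Then $F_\gen\subset\tF_{(X,D+\Div(g))}$ for all reciprocity sheaves $F$ if and only if $g\,\omega_X\subset\pi_*\omega_Y$.
\item\label{normal2} Assume that $\omega_X/\pi_*\omega_Y$ has finite length $\ell$, as is the case for isolated singularities. Then there is a set of at most $r+\ell$ divisorial valuations such that, for every $F$, the group $\tF(X,D)$ is the common kernel of the corresponding symbols $\sigma_{v,v(D)}$ on $F(U)$.
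\end{enumerate}
\end{cor}
\begin{proof}
\ref{normal1}. For $F=\Omega^d$ we have $F_\gen=\omega_X(D)$, so the condition is necessary by \ref{C2}. Conversely, apply Theorem \ref{thm:top} to the pair $(X,D+\Div(g))$ and to the family $n_v=v(D)$, indexed by the components of $D+\Div(g)$. Here $F_\gen\subset F_\bn$ and $\omega_\bn=\omega_X(D)$, and condition \ref{top2} reads $g\,\omega_X\subset\pi_*\omega_Y$.

\ref{normal2}. Choose $\pi$ to be an isomorphism over $U$. Start with the components of $D$ and $n_v=v(D)$, so that $\omega_\bn=\omega_X(D)$. As long as $\omega_\bn\ne(\pi_*\omega_Y)(D)$, adding a suitable exceptional divisor $v$ of $\pi$, with $n_v=v(D)$, makes $\omega_\bn$ strictly smaller, and it still contains $(\pi_*\omega_Y)(D)$. This stops after at most $\ell$ steps. Now use Theorem \ref{thm:top}, Theorem \ref{thm:one}, and \ref{C2}.
\end{proof}

\begin{exs}\label{exs}
\begin{enumerate}[label=(\arabic*)]
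\item\label{ex:sharp} Theorem \ref{intro:A}(2) is optimal in the following sense, over any perfect field. Let $X$ be smooth and affine, let $D\ne0$, and take $F=\Omega^d_{-/k}$. Then $\tF(X,D)=H^0(X,\omega_X(D))$ and the conductor is the pole order, see \cite[Introduction]{RS-III}. For each component of $D$ there is a form which violates this bound along that component only, and by \ref{HS3} it satisfies \eqref{eq:RS} along all the others. So a subfamily of the equations \eqref{eq:RS} which characterizes $\tF(X,D)$ contains a nontrivial equation for each component. Its field has transcendence degree at least $d$, since $F(K)=0$ for smaller fields.

\item Let ${\rm char}(k)=0$ and let $X\subset\A^{d+1}$ be the cone over a smooth hypersurface of degree $m\ge d\ge2$. On the blow-up of the vertex, a generator of $\omega_X$ has a pole of order $m-d$. Hence the functions $g$ allowed in Corollary \ref{cor:normal}\ref{normal1} are exactly those which vanish to order at least $m-d$ at the vertex.

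\item\label{ex:p} Theorem \ref{thm:top} fails if ${\rm char}(k)=p>0$. Let $X=\Spec k[x,y,z]/(xy-z^p)$ and $D=\Div(x)=pH$, where $H$ is the line $x=z=0$. This is a rational double point, so $\pi_*\omega_Y=\omega_X$, and condition \ref{top2} holds for the family consisting of $H$ with $n_H=p$. Consider
\[a=\frac{dx}{x^2}=-\frac{dy}{z^p}\in\Omega^1(X\setminus D).\]
By \cite[Introduction, (4)]{RS-III}, the $1$-forms with modulus $nG$ along a smooth divisor $G$ are the sections of $\Omega^1(nG)$ if $p\mid n$, and of $\Omega^1(\log G)((n-1)G)$ otherwise. As $z$ is a uniformizer along $H$, the conductor of $a$ there is at most $p$. On the line $y=z=0$, however, $D$ has multiplicity one and $a$ has a double pole. By \ref{M1}, $a$ does not have modulus $(X,D)$.
\end{enumerate}
\end{exs}

\end{document}
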